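\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\title{Sharp Conditions for Convergence of the Degree Distribution\\ in Dynamical Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how steep the fitness function $f$ of the dynamical simplicial complex of Fountoulakis, Iyer, Mailler and Sulzbach can be before the degree distribution may fail to converge. Let $D$ be the net number of active faces gained per step. For every weight distribution, the degree distribution converges almost surely if $\max f/\min f\le D/(D-1)$. For increasing $f$ the bound becomes $D/(D-3)$, and no bound is needed if $D\le3$, even when condensation occurs. Both constants are optimal. We also show that, for $D\geq2$, every subsequential limit is a power law, with an exponent that we identify.
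\end{abstract}

\section{Introduction}

In preferential attachment with fitness, the rate at which a vertex gains edges depends on a random weight. The basic example is the tree of Bianconi and Barab\'asi \cite{BB}. It can exhibit \emph{condensation}: a positive fraction of the edges attaches to a vanishing fraction of the vertices, with nearly maximal weights. Its degree distribution converges whether or not this happens, by results of Borgs, Chayes, Daskalakis and Roch \cite{BCDR} and of Dereich and Ortgiese \cite{DO}. More general trees were studied by Iyer \cite{Iyer}, and by Fountoulakis and Iyer \cite{FI}, who let the weights of the neighbours of a vertex affect its fitness.

\subsubsection*{Attachment to faces}

In higher dimensions, a new vertex attaches to a face of a simplicial complex. A uniform choice of face gives the random Apollonian network, whose degrees are well understood \cite{KKV}. Bianconi and Rahmede introduced weighted versions, the Complex Quantum Network Manifolds \cite{BR1} and the Network Geometry with Flavour \cite{BR2}, and predicted power laws and condensation.

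The closest earlier work is that of Fountoulakis, Iyer, Mailler and Sulzbach \cite{FIMS}, who allow a general fitness function $f$. Their Theorem~1.4 gives convergence in probability of the degree distribution under either of two hypotheses. Hypothesis \textbf{H1} is that the weights take finitely many values. Hypothesis \textbf{H2} concerns Model \textbf A below. It requires an increasing $f$, a weight $W$ with no atom at $1$, and
\begin{equation}\label{eq:old}
\E f(1,\dots,1,W)<(1+1/d)\,\E f(0,\dots,0,W).
\end{equation}
It is used to apply a theorem of Mailler and Villemonais \cite{MV} on measure-valued urns, and was expected to be unnecessary \cite[Remark~4]{FIMS}.

We show that \eqref{eq:old} can be removed if and only if $d\le3$. For $d\ge4$, the best constant that can replace $1+1/d$ is $d/(d-3)$. We also treat Model \textbf B and non-monotone $f$, and obtain almost sure convergence.

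\subsection{Definition of the model}

Fix $d\ge1$, a probability measure $\mu$ on $[0,1]$ with support $\cS$, and a continuous symmetric function $f:[0,1]^d\to(0,\infty)$, with extreme values $f_{\min}$ and $f_{\max}$. A \emph{face} will always be a $(d-1)$-face. Its \emph{type} is the list of the weights of its $d$ vertices, and its \emph{fitness} is the value of $f$ at its type.

Start from a finite $(d-1)$-dimensional complex $\K_0$ with weights in $\cS$. At step $n$, choose a face of $\K_{n-1}$ with probability proportional to its fitness. Add a vertex $n$ with an independent weight of law $\mu$, and add the $d$ faces obtained by substituting $n$ for one vertex of the chosen face. The chosen face is kept in Model \textbf A and deactivated in Model \textbf B. Put
\[
s=0\ \text{ in Model \textbf A},\qquad s=-1\ \text{ in Model \textbf B},\qquad D=d+s.
\]
We assume $D\ge1$. Let $N_k(n)$ be the number of vertices among $1,\dots,n$ that have degree $d+k$ at time $n$, that is, that have belonged to the chosen face exactly $k$ times.

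\subsubsection*{Some more notation}

Let $\Pi_n$ be the counting measure of the types of the active faces of $\K_n$. We regard it as a symmetric measure on $\cS^d$ by averaging over orderings. The \emph{partition function} is $Z_n=\Pi_n(f)$.

The operator $E_i$ integrates the $i$th coordinate against $\mu$. For a measure $\nu$, an operator $K$ and a function $V$, we write $(\nu K)(\phi)=\nu(K\phi)$ and $(V\nu)(\phi)=\nu(V\phi)$. The marginals of $\nu$ on the first coordinate and on the first two coordinates are $\nu_1$ and $\nu_2$. \emph{Increasing} means non-decreasing in each coordinate, and similarly for \emph{decreasing}. The symbol $\asymp$ denotes inequality in both directions up to positive constants. Convergence of measures is weak convergence.

\subsection{Main results, Part I: Equilibria}

For $0\le j<d$ and $y\in\cS^j$, define
\begin{equation}\label{eq:lambda}
\lambda(y)=\sup_{0\ne\phi\in L^2(\mu^{d-j})}
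\frac{\sum_{i=1}^{d-j}\|E_i\phi\|^2+s\|\phi\|^2}{\int \phi(z)^2f(y,z)^{-1}\,\mu^{d-j}(\dd z)},
\qquad \Lambda_j=\max_{y\in\cS^j}\lambda(y).
\end{equation}
The function $\lambda(\cdot)$ is continuous because $\log f$ is uniformly continuous. Set $\lambda=\Lambda_0$, and $\Lambda_j=0$ for $j\ge d$. Informally, $\Lambda_j$ is the largest growth rate of the family of faces containing $j$ given vertices. An \emph{equilibrium} is a symmetric probability measure $\nu$ on $\cS^d$ such that
\begin{equation}\label{eq:equil}
V\nu=\sum_{i=1}^d\nu E_i,\qquad\text{where } V=\lambda/f-s.
\end{equation}

\begin{prop}\label{prop:limit}
Almost surely, $Z_n/n\to\lambda$ and every limit point of $f\Pi_n/Z_n$ is an equilibrium.
\end{prop}

The main difficulty is that equilibria may have singular parts and need not be unique. We use two hypotheses.
\begin{itemize}
\item[\textbf{G1.}] $\Lambda_1<\lambda$.
\item[\textbf{G2.}] The function $f$ is increasing and $\Lambda_3<\lambda$.
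\end{itemize}

\begin{thm}\label{thm:unique}
Under \textbf{G1} or \textbf{G2} there is exactly one equilibrium.
\end{thm}

\subsection{The companion star process}

We use the star process of \cite{FIMS}. Given a probability measure $\nu$ on $\cS^d$, take a face whose type has law $\nu$. Attach to it a vertex with an independent weight of law $\mu$, called the \emph{centre}, and let $S_0^*$ consist of the $d$ new faces. To obtain $S^*_{k+1}$, perform one step of the model on $S_k^*$ and discard the new face that misses the centre. Thus $S_k^*$ has $d+(D-1)k$ faces. Writing $F_k$ for their total fitness, set
\begin{equation}\label{eq:pk}
p_k(\nu)=\E\bigg[\frac{\lambda}{F_k+\lambda}\prod_{j=0}^{k-1}\frac{F_j}{F_j+\lambda}\bigg].
\end{equation}

\subsection{Main results, Part II: The degree distribution}

\begin{thm}\label{thm:main}
Assume \textbf{G1} or \textbf{G2}, and let $\nu$ be the equilibrium. For every initial complex and all $k\ge0$,
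\[
N_k(n)/n\longrightarrow p_k(\nu)\qquad\text{almost surely}.
\]
In particular, this holds in each of the following cases.
\begin{enumerate}
\item[(i)] $(D-1)f_{\max}\le Df_{\min}$.
\item[(ii)] $f$ is increasing and $(D-3)f_{\max}\le Df_{\min}$. The inequality is automatic if $D\le3$.
\item[(iii)] The model is \textbf A, $f$ is increasing, and $(d-3)\,\E f(1,\dots,1,W)\le d\,\E f(0,\dots,0,W)$ for $W\sim\mu$.
\item[(iv)] $\cS$ is finite; or $f$ is increasing and $\mu$ has an atom at $\max\cS$.
\end{enumerate}
\end{thm}

Case (iv) contains \textbf{H1}, and case (iii) contains \textbf{H2}. The constants in (i)--(iii) cannot be improved.

\begin{thm}\label{thm:sharp}
Let $\zeta>0$. In either model, there exist $\mu$, $f$ and $\K_0$ such that $N_0(n)/n$ does not converge in probability, in each of the following situations.
\begin{enumerate}
\item[(a)] $D\ge2$ is given, and $f_{\max}/f_{\min}<D/(D-1)+\zeta$.
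\item[(b)] $D\ge4$ is given, $f$ is increasing, $1\in\cS$, $\mu(\{1\})=0$, and $f_{\max}/f_{\min}<D/(D-3)+\zeta$.
\end{enumerate}
\end{thm}

Even without convergence, the tail exponent is well defined.

\begin{thm}\label{thm:tail}
For all $\mu$ and $f$, almost surely every limit point of $(N_k(n)/n)_{k\ge0}$ equals $(p_k(\nu))_{k\ge0}$ for some equilibrium $\nu$. If $D\ge2$, then for every equilibrium
\[
p_k(\nu)=k^{-1-\lambda/\Lambda_1+o(1)}\qquad(k\to\infty).
\]
\end{thm}

For finite $\cS$, the lower bound is \cite[Proposition~2.3]{FIMS}. The existence of an exponent was left open there.

\subsubsection*{Outline of the paper}

Section~\ref{sec:disc} checks the criteria (i)--(iv), discusses examples and treats the tails. Section~\ref{sec:emp} proves Proposition~\ref{prop:limit} and Theorem~\ref{thm:unique}. Its main step is to show that any two equilibria are comparable, in the manner of a boundary Harnack inequality. Section~\ref{sec:deg} passes from types to degrees and constructs the counterexamples. Two lemmas used in the construction are proved in the appendix.

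\section{Discussion and Examples}\label{sec:disc}

\subsection{The explicit criteria}\label{sec:criteria}

If $f$ is constant on $\cS^d$, then $\Lambda_j=(D-j)^+f$ and \textbf{G1} holds. Otherwise, taking $\phi=1$ in \eqref{eq:lambda} gives $\lambda>Df_{\min}$, while always $\Lambda_j\le(D-j)^+f_{\max}$. This settles (i) and (ii).

For (iii) we may assume $d\ge4$. Integrating $f$ against \eqref{eq:equil} gives $\lambda=d\,\nu(E_1f)$ for any equilibrium $\nu$. The same identity in dimension $d-3$ gives $\Lambda_3\le(d-3)\max_{\cS^d}E_1f$. If $E_1f$ is constant on $\cS^d$, then \textbf{G2} follows. If not, then $\lambda>d\min_{\cS^d}E_1f$, since $\nu$ dominates a multiple of $\mu^d$ (Lemma~\ref{lem:spec}), and \textbf{G2} follows from (iii).

For (iv) we may assume $d\ge2$. Let $v\in\cS$. Take $B=\{v\}$ or, if $f$ is increasing, $B=[v,1]$. By \eqref{eq:lambda}, the operator $V-\sum_iE_i$ is positive semidefinite on $L^2(\mu^d)$. Testing it on $\one_B(x_1)\chi(x_2,\dots,x_d)$ shows that $V(v,\cdot)-\sum_{i\ge2}E_i\ge\mu(B)$ as a quadratic form. Hence
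\begin{equation}\label{eq:gap}
\lambda(v)\le\lambda-\mu(B)f_{\min},
\end{equation}
and (iv) implies \textbf{G1}.

\subsection{Network geometries}

Take $f(x)=\exp(-\beta\sum_i(1-x_i))$ with $\beta\ge0$. Model \textbf B is then the Complex Quantum Network Manifold, and Model \textbf A is the Network Geometry with Flavour $0$, both with bounded energies. Theorem~\ref{thm:main} covers every $\beta$ and $\mu$, for $d\le4$ in the first case and $d\le3$ in the second. Theorem~\ref{thm:tail} has no upper restriction on $d$.

Condensation does occur in this range. Take Model \textbf A with $d=2$, $\beta>0$ and $1\in\cS$. Put $\omega(x)=e^{-\beta(1-x)}$ and $X=\omega(W)$. Then $\Lambda_1=\E X$, and \eqref{eq:equil} gives
\[
(\lambda-\omega\,\E X)\,\nu_1=\nu_1(\omega)\,\omega\mu .
\]
Suppose that $\E[X^2/(1-X)]<\E X$. Computing $\nu_1(\omega)$ from this equation shows that $\lambda=\E X$ and that $\nu_1$ has an atom at $1$, although $\mu$ has none. The tail exponent is then $2$.

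Singular eigenmeasures of this kind are familiar for nonlocal selection--mutation operators, as is their non-uniqueness when the fitness has several maxima; see \cite{Cov,Gri}. Theorem~\ref{thm:sharp}(a) exploits that phenomenon. Part (b) needs a different mechanism, since there is only one best weight. Its fitness function is not of exponential form, and we leave open convergence for the exponential fitness when $D\ge4$ and $\Lambda_3=\lambda$.

\subsection{Tails of the distribution}

We prove the second assertion of Theorem~\ref{thm:tail}, using results from Section~\ref{sec:emp}. As $D\ge2$, we have $F_k\asymp k+1$.

The lower bound follows the argument of \cite[Proposition~2.3]{FIMS}. Given that its centre has weight $w$, the star is the model in dimension $d-1$ with fitness $f(w,\cdot)$. So $F_j/j\to\lambda(w)$ almost surely, by Proposition~\ref{prop:limit}. Let $0<\ell<\Lambda_1$. By continuity, $\lambda(w)>\ell$ on a set of positive $\mu$-measure. Hence, for some $j_0$, with positive probability $F_j\ge\ell j$ for all $j\ge j_0$. By \eqref{eq:pk}, $p_k(\nu)\ge ck^{-1-\lambda/\ell}$ for $k\geq1$.

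Now let $\ell>\Lambda_1$. By Lemma~\ref{lem:spec}(a), the function $\phi=G_11$ defined there satisfies $\phi\asymp1$ and $f(\sum_{i\ge2}E_i+s)\phi\le\ell\phi$. Let $X_k$ be the sum of $\phi$ over the faces of $S_k^*$, with the centre as first coordinate. Then $X_k\asymp k+1$, its increments are bounded, and their conditional mean is at most $\ell X_k/F_k$. By Taylor's formula,
\[
\E\big[X_{k+1}^{\lambda/\ell}\mid S_0^*,\dots,S_k^*\big]\le X_k^{\lambda/\ell}\big(1+\lambda/F_k+O((k+1)^{-2})\big).
\]
So $\E\big[X_k^{\lambda/\ell}\prod_{j<k}F_j/(F_j+\lambda)\big]$ is bounded, and $p_k(\nu)\le Ck^{-1-\lambda/\ell}$. Let $\ell\to\Lambda_1$ in both bounds. \qed

\section{Convergence of the empirical distribution}\label{sec:emp}

\subsection{Resampling operators}

Fix $\ell>0$, and put $V_\ell=\ell/f-s$ and $g=1/V_\ell$. For $I\subseteq\{1,\dots,d\}$ define the positive operators
\[
Q_I=\prod_{i\notin I}E_i,\qquad T_I=g\sum_{i\notin I}E_i,\qquad G_I\phi=\sum_{n\ge0}T_I^n(g\phi).
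\]
We write $T=T_\emptyset$, $G_1=G_{\{1\}}$, $G_{12}=G_{\{1,2\}}$, and so on. The coordinates $x_I$ are parameters for these operators. Wherever its series converges uniformly, $G_I$ is the inverse of $V_\ell-\sum_{i\notin I}E_i$. It is symmetric, in the sense that $Q_I(\phi\,G_I\psi)=Q_I(\psi\,G_I\phi)$ for $\phi,\psi\ge0$.

For a word $\mathbf i=i_1\cdots i_n$ in the letters $1,\dots,d$, let $T_{\mathbf i}=gE_{i_1}\cdots gE_{i_n}$, and let $I(\mathbf i)$ be the set of letters that $\mathbf i$ omits.

\begin{lem}\label{lem:word}
For each $\eps>0$ there is $C$ such that, for all $I$, all $n$, all words $\mathbf i$ of length $n$ and all $\phi\ge0$,
\[
T_I^n1\le Ce^{\eps n}\,Q_IT_I^n1,\qquad
T_{\mathbf i}\phi\le Ce^{\eps n}\,(T_{\mathbf i}1)\,Q_{I(\mathbf i)}\phi .
\]
\end{lem}

\begin{proof}
Let $W_1,\dots,W_n$ be independent with law $\mu$. Let $X_0=x$, and obtain $X_r$ from $X_{r-1}$ by putting $W_r$ in position $i_r$. Then $T_{\mathbf i}\phi(x)=\E[g(X_0)\cdots g(X_{n-1})\phi(X_n)]$.

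Choose $\delta$ so that $\log g$ changes by at most $\eps$ when each coordinate moves by at most $\delta$. Moving each $x_i$ and $W_r$ by at most $\delta$ changes the product of the $g(X_r)$ by a factor of at most $e^{\eps n}$. By compactness, all $\delta$-balls centred in $\cS$ have measure at least some $c>0$. So the product is at most $c^{-d}e^{\eps n}$ times its $\mu$-average over any $d$ or fewer of these variables. For the first bound, average over the $x_i$ with $i\notin I$ and sum over the words avoiding $I$. For the second, average over those $W_r$ that are still present in $X_n$.
\end{proof}

\begin{lem}\label{lem:spec}
\begin{enumerate}
\item[(a)] If $\ell'<\ell$, then $T_I^n1$ decays exponentially, uniformly on $\{x:\lambda(x_I)\le\ell'\}$.
\item[(b)] If $\ell=\lambda$, then $\sup T^n1\le e^{o(n)}$.
\item[(c)] If a probability measure $\nu$ on $\cS^d$ satisfies $V_\ell\nu=\sum_i\nu E_i$, then $\ell=\lambda$. Moreover $\nu\ge c\,\nu Q_I$ for all $I$, with $c>0$ independent of $\nu$.
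\end{enumerate}
\end{lem}

\begin{proof}
If $|I|=d$ then $T_I=0$. Otherwise, for fixed $x_I$, the operator $T_I$ is self-adjoint and positive semidefinite on $L^2(V_\ell\,\mu^{d-|I|})$. By \eqref{eq:lambda}, its norm equals $1$ exactly when $\lambda(x_I)=\ell$, and is uniformly below $1$ when $\lambda(x_I)\le\ell'$. The first bound of Lemma~\ref{lem:word} now gives (a) and (b).

In (c), we have $\nu\ge(\min g)\,\nu E_i$, and iterating gives the second claim. In particular $\nu\geq c\mu^d$. The measure $\sigma=V_\ell\nu$ satisfies $\sigma T=\sigma$, so
\[
c\int T^n1\,\dd\mu^d\le\sigma(T^n1)=\sigma(1)\le Ce^{\eps n}\int T^n1\,\dd\mu^d .
\]
Thus $\langle1,T^n1\rangle^{1/n}\to1$ in $L^2(V_\ell\mu^d)$. For a bounded unit vector $\phi$, Jensen's inequality and positivity give $\langle\phi,T\phi\rangle^n\le\langle\phi,T^n\phi\rangle\le\|\phi\|_\infty^2\langle1,T^n1\rangle$. Hence $\|T\|=1$, that is, $\ell=\lambda$.
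\end{proof}

\subsection{Limit points}

Define
\[
L\phi=f\Big(\sum_iE_i\phi+s\phi\Big),\qquad t_n=\sum_{m<n}\frac1{Z_m},\qquad m(n,t)=\max\{m:t_m\le t_n+t\}.
\]
Let $\cP$ be the set of symmetric measures $\rho$ on $\cS^d$ of mass $D$ such that $\rho e^{tL}\ge0$ for all $t\in\mathbb R$. Part (a) below is the usual compactness step of stochastic approximation (compare \cite{DO,MV}). Part (b) adapts an argument of Kor\'anyi and Taylor \cite{KT} for the heat equation. Neither part uses that $\mu$ has full support in $\cS$.

\begin{lem}\label{lem:flow}
\begin{enumerate}
\item[(a)] Almost surely, every sequence of times $n\to\infty$ has a subsequence along which $\Pi_{m(n,t)}/n\to\rho e^{tL}$, locally uniformly in $t\in\mathbb R$, for some $\rho\in\cP$.
\item[(b)] Every element of $\cP$ is a mixture of measures $\rho\in\cP$ that satisfy $\rho L=\rho(f)\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
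(a) For continuous $\phi$, the process $\Pi_n(\phi)-\sum_{m<n}\Pi_m(L\phi)/Z_m$ is a martingale with bounded increments. It is almost surely $o(n)$, simultaneously for all $\phi$ by separability. Since $Z_m\asymp m$, for $t,t'$ in a bounded interval we have $m(n,t)\asymp n$ and $|m(n,t)-m(n,t')|\le Cn|t-t'|+1$. The Arzel\`a--Ascoli theorem gives subsequential limits $(\rho_t)_{t\in\mathbb R}$. These are positive measures, with $\rho_0(1)=D$ and $\rho_t(\phi)=\rho_0(\phi)+\int_0^t\rho_r(L\phi)\,\dd r$. As $L$ is bounded, $\rho_t=\rho_0e^{tL}$.

(b) The set $\cP$ is compact and convex, so by Choquet's theorem it suffices to consider an extreme point $\rho$. The operator $K=L+f_{\max}$ is positive and commutes with $L$. It therefore preserves the closed cone generated by $\cP$, and $e^K$ is a linear automorphism of this cone. So $\rho e^K$ spans an extreme ray. But $\rho e^K$ is the sum of $\rho$, $\rho K$ and a third element of the cone. Hence $\rho K$, and so $\rho L$, is a multiple of $\rho$. The identity $L1=Df$ identifies the eigenvalue.
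\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
If $\rho L=\ell\rho$ with $\ell=\rho(f)$, then $\nu=f\rho/\ell$ satisfies $V_\ell\nu=\sum_i\nu E_i$. So $\ell=\lambda$ by Lemma~\ref{lem:spec}(c). By Lemma~\ref{lem:flow}, every limit point $\rho$ of $\Pi_n/n$ therefore satisfies $\rho L=\lambda\rho$ and $\rho(f)=\lambda$.
\end{proof}

\subsection{Hypothesis G1}

For the rest of this section $\ell=\lambda$. The equilibria form a non-empty compact convex set. If $\nu\le C\nu'$ and $\nu'$ is an extreme point, then $\nu=\nu'$. So uniqueness follows once any two equilibria are shown to be comparable.

\begin{lem}\label{lem:harnack}
Let $0\le j\le d$ and $\Lambda_{j+1}<\lambda$. Then, uniformly over equilibria,
\begin{equation}\label{eq:h1}
\nu\asymp\sum_{|J|=j}\nu Q_J .
\end{equation}
If $j=2$ and $|I|\le2$, then also
\begin{equation}\label{eq:h2}
G_I1\asymp\sum_{J\supseteq I,\ |J|=2}Q_JG_I1 .
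\end{equation}
\end{lem}

\begin{proof}
The lower bounds follow from Lemma~\ref{lem:spec}(c), and from $G_I1\ge gE_iG_I1$ for $i\notin I$.

By Lemma~\ref{lem:spec}(a), the sum of $T_{\mathbf i}1$ over words of length $n$ that omit more than $j$ letters is exponentially small. Let $\sigma=V\nu$. Expand $\sigma=\sigma T^n$ into words, and group them by their shortest suffix that omits exactly $j$ letters. Letting $n\to\infty$ gives $\sigma=\sum_{\mathbf i}\sigma T_{\mathbf i}$, summed over all such suffixes. A non-empty suffix of this kind omits more than $j$ letters once its first letter is deleted. Hence the second bound of Lemma~\ref{lem:word} can be summed over them if $\eps$ is small. This gives \eqref{eq:h1}.

For \eqref{eq:h2}, expand $G_I1$ into words and group them by their shortest prefix that omits exactly two letters. The same argument gives $G_I1\le C+C\sum_JQ_JG_I1$. The constant term can be absorbed, because $G_I1\ge\min g$.
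\end{proof}

Under \textbf{G1}, the case $j=0$ gives $\nu\asymp\mu^d$. This proves Theorem~\ref{thm:unique} in that case.

\subsection{Hypothesis G2}

Assume that \textbf{G2} holds and \textbf{G1} fails. Then $d\ge2$, and by \eqref{eq:gap} the point $\max\cS$ is not an atom. After rescaling, it equals $1$. All weights below lie in $\cS$. Put
\[
\kappa(x_1,x_2)=Q_{12}G_{12}1,\qquad \Gamma=G_11,\qquad B(x_1)=Q_1\Gamma .
\]
These functions are bounded away from zero and increasing, because $g$ is increasing. Also $\kappa$ is symmetric. By \eqref{eq:gap} and Lemma~\ref{lem:spec}(a), the series for $G_1$ and $G_{12}$ converge uniformly on $\{x_1\le v\}$ for each $v<1$. So the three functions are finite and continuous there. In Steps 1--3, constants depend only on the model, $d$, $f$ and $\mu$.

\medskip\noindent\textbf{Step 1: estimates for the kernels.}
By \eqref{eq:h2}, $G_{12}1\asymp\kappa(x_1,x_2)$. For $x_1<1$ we have $\Gamma=G_{12}(1+E_2\Gamma)$. Symmetry of $G_{12}$ then gives $Q_{12}\Gamma\asymp\kappa\,(1+B)\asymp\kappa B$. Applying \eqref{eq:h2} again,
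\begin{equation}\label{eq:Gamma}
\Gamma(x)\asymp B(x_1)\sum_{j\ge2}\kappa(x_1,x_j)\qquad(x_1<1).
\end{equation}
For $t\le v<1$, put $U=V(t,\cdot)-V(v,\cdot)\ge0$. The resolvent identity gives
\begin{align*}
B(v)-B(t)&=\int\Gamma(v,y)\,U(y)\,\Gamma(t,y)\,\mu^{d-1}(\dd y),\\
\kappa(v,u)-\kappa(t,u)&=\int G_{12}1(v,u,z)\,U(u,z)\,G_{12}1(t,u,z)\,\mu^{d-2}(\dd z).
\end{align*}
By \eqref{eq:Gamma}, $G_{12}1\le C\Gamma/B$. So the integral of the second line over $u$ is at most $C(B(v)-B(t))/(B(v)B(t))$. Letting $v\uparrow1$, we obtain the key estimate
\begin{equation}\label{eq:key}
\int\big(\kappa(1,u)-\kappa(t,u)\big)\,\mu(\dd u)\le C/B(t).
\end{equation}

\medskip\noindent\textbf{Step 2: the shape of an equilibrium $\nu$.}
Test \eqref{eq:equil} against $\chi(x_1)\Gamma$, where $\chi$ is bounded and vanishes near $1$. This gives $\nu_1(\chi)=\nu(E_1(\chi\Gamma))$. So on $[0,1)$ the measure $\nu_1$ has the increasing $\mu$-density $h(u)=\int\Gamma(u,x_2,\dots,x_d)\,\nu(\dd x)$. Similarly, testing against $\chi(x_1,x_2)G_{12}1$, with $\chi\geq0$ vanishing near $(1,1)$, gives
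\begin{equation}\label{eq:nu2}
\nu_2\asymp\kappa\,(\nu_1\otimes\mu+\mu\otimes\nu_1)\qquad\text{on }\cS^2\setminus\{(1,1)\}.
\end{equation}
Insert this in \eqref{eq:h1}, and restrict to the set where $x_1\ge t$ and $x_2,\dots,x_d<t$. On this set, for $i,j\geq2$, monotonicity gives $h(x_j)\mu(\dd x_1)\le\nu_1(\dd x_1)$ and $\kappa(x_i,x_j)\le\kappa(x_1,x_j)$. Therefore, on this set,
\begin{equation}\label{eq:shape}
\nu\asymp\sum_{j\ge2}\kappa(x_1,x_j)\;\nu_1\otimes\mu^{d-1}.
\end{equation}

\medskip\noindent\textbf{Step 3: a boundary Harnack inequality.}
Let $t_0<t<1$. Let $\phi\ge0$ be bounded, symmetric and zero outside $[0,t_0)^d$. With $\Omega=[0,t)^d$, put
\[
\psi=\sum_{n\ge0}(\one_\Omega T)^n(g\phi),\qquad \psi_1=Q_1\psi,\qquad R(v)=\int\kappa(v,u)\psi_1(u)\,\mu(\dd u).
\]
These do not depend on $\nu$. For increasing $\chi\geq0$ we have $E_i(\one_{\{x_i<t\}}\chi)\le\mu([0,t))E_i\chi$. By induction, $(\one_\Omega T)^n\one_\Omega\le\mu([0,t))^n\,\one_\Omega T^n1$. So $\psi$ is bounded, by Lemma~\ref{lem:spec}(b). It satisfies
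\[
\Big(V-\sum_iE_i\Big)\psi=\phi-\sum_i\one_{\{x_i\ge t\}}E_i\psi .
\]
Integrating against $\nu$, and using symmetry and \eqref{eq:shape},
\begin{equation}\label{eq:exit}
\nu(\phi)=d\,\nu\big(\one_{\{x_1\ge t\}}E_1\psi\big)\asymp\int_{[t,1]}R(v)\,\nu_1(\dd v).
\end{equation}

We claim that $R(1)\le CR(t)$ once $t$ is close enough to $1$, depending on $t_0$. For $t_0\le x_1<t$ we have $(V-\sum_{i\ge2}E_i)\psi\le E_1\psi$, and hence $\psi\le G_1E_1\psi$. Symmetry of $G_1$, monotonicity of $\Gamma$ and \eqref{eq:Gamma} give
\[
\psi_1(u)\le\int\Gamma(t,y)\,E_1\psi(y)\,\mu^{d-1}(\dd y)\le CB(t)R(t)\qquad(t_0\le u<t).
\]
By \eqref{eq:key}, the values $u\ge t_0$ contribute at most $CR(t)$ to $R(1)-R(t)$. For $t$ close to $1$, uniform continuity gives $\kappa(1,u)\le2\kappa(t,u)$ for all $u<t_0$, so these values contribute at most $R(t)$. This proves the claim. As $R$ is increasing, \eqref{eq:exit} becomes
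\begin{equation}\label{eq:bh}
\nu(\phi)\asymp\nu_1([t,1])\,R(t).
\end{equation}

\medskip\noindent\textbf{Step 4: comparison of two equilibria $\nu,\nu'$.}
First apply \eqref{eq:bh} to the indicator of one fixed cube $[0,t_0)^d$ of positive measure. Here $\nu(\phi)\asymp1\asymp\nu'(\phi)$, so $\nu_1([t,1])\asymp\nu'_1([t,1])$ for all $t$ near $1$. In particular $\nu_1(\{1\})\asymp\nu_1'(\{1\})$. Applying \eqref{eq:bh} to general $\phi$ and $t_0$ now gives $\nu\asymp\nu'$ on $[0,1)^d$. Since $\nu\ge c\,\nu_1\otimes\mu^{d-1}$, and likewise for $\nu'$, it follows that $\nu_1\asymp\nu_1'$ on all of $\cS$.

By \eqref{eq:nu2} and \eqref{eq:h1}, the measures $\nu$ and $\nu'$ are comparable unless exactly one of $\nu_2,\nu_2'$ charges $(1,1)$. Suppose that $\nu_2$ does and $\nu_2'$ does not. Let $\sigma,\sigma'$ be the restrictions of $V\nu,V\nu'$ to $\{x_1=1\}$. Both are non-zero, and both are $T_1$-invariant because $\mu(\{1\})=0$. Let $Y=\{1\}\times[0,1)^{d-1}$ and $\tau=\delta_1\otimes\mu^{d-1}$.

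Since $\sigma\ge c\,\delta_{(1,1)}\otimes\mu^{d-2}$, invariance gives $\sigma|_Y\ge(\sigma|_Y)T_1+c'\tau$ with $c'>0$. Hence $\xi=\sum_n\tau T_1^n$ is a finite measure. By symmetry of $G_1$, its density with respect to $\tau$ is $V\Gamma$, which is at least a multiple of $\sum_{j\geq2}\kappa(1,x_j)$. On the other hand, $\sigma'$ is carried by $Y$, so \eqref{eq:h1} and \eqref{eq:nu2} give $\sigma'\le C\xi$. Thus $\sigma'=\sigma'T_1^n\le C\xi T_1^n\to0$, a contradiction. This proves Theorem~\ref{thm:unique}. \qed

\section{The degree profile}\label{sec:deg}

\subsection{From types to degrees}

\begin{lem}\label{lem:deg}
Almost surely the following holds. If $\Pi_n/n\to\rho$ along a sequence of times and $\rho L=\ell\rho$, then along that sequence $N_k(n)/n\to p_k(f\rho/\ell)$ for all $k$, with $\ell$ in place of $\lambda$ in \eqref{eq:pk}.
\end{lem}

\begin{proof}
Record a star by the weight of its centre and the unordered list of the types of its faces. Stars of degree $d+k$ form a compact metric space. The total fitness $F$ is continuous on it, and the transition kernel $P$ of the star process preserves continuity. Let $\Xi_n^k$ be the counting measure of the stars of the vertices counted by $N_k(n)$. For $k=-1$, put $\Xi^{-1}_n=\Pi_n$ and $F=f$, and let $P$ be the kernel that turns a face into $S_0^*$.

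A star is hit at step $n+1$ with probability $F/Z_n$, and it then moves according to $P$. So for $k\geq0$ and continuous $\chi$, the increments of $\Xi^k_n(\chi)$ are bounded and have conditional mean
\[
\big(\Xi_n^{k-1}(F\,P\chi)-\Xi_n^k(F\chi)\big)/Z_n .
\]
As in Lemma~\ref{lem:flow}(a), subsequential limits $\xi_t^k$ of $\Xi^k_{m(n,t)}/n$ exist and satisfy
\[
\tfrac{\dd}{\dd t}\xi_t^k=(F\xi_t^{k-1})P-F\xi_t^k,\qquad \xi_t^{-1}=e^{\ell t}\rho .
\]
Also $\xi_t^k(1)\le\lim m(n,t)/n=e^{\ell t}$. Variation of constants from $t=-\infty$ and induction on $k$ give $\xi_t^k=e^{\ell t}\xi_0^k$, where $\xi_0^k=(\ell+F)^{-1}\big((F\xi_0^{k-1})P\big)$. The mass of $\xi_0^k$ is the expression \eqref{eq:pk}.
\end{proof}

Together with the proof of Proposition~\ref{prop:limit}, this gives the first assertion of Theorem~\ref{thm:tail}. Theorem~\ref{thm:main} then follows from Theorem~\ref{thm:unique} and Subsection~\ref{sec:criteria}.

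\begin{rmq}\label{rk:vary}
Consider a sequence of models on one finite set of weights, whose parameters $(\mu,f)$ converge, with positive limiting fitness. Observe them at times $n$ that are independent of the processes and tend to infinity in probability. The martingales above are $o(n)$ in probability, by Doob's inequality, and the rest of each proof is deterministic. So, with $L$ and $\cP$ defined by the limiting parameters, the distance from $\Pi_n/n$ to $\cP$ tends to $0$ in probability, and Lemma~\ref{lem:deg} holds with both convergences in probability.
\end{rmq}

\subsection{Overview of the counterexamples}\label{sec:overview}

We build the examples by repeatedly adding weights of very small mass. The following framework describes the limit in which these masses vanish.

Let $\cS$ be finite with $\mu$ fully supported, and adjoin finitely many \emph{ghost} weights of mass zero. Prescribe a symmetric function $V>-s$ on all types, and put $f=1/(V+s)$. For a list $w$ of $j\ge0$ ghosts, consider the \emph{block}
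\[
A_w=V(w,\cdot)-\sum_{i>j}E_i\qquad\text{on }L^2(\mu^{d-j}).
\]
By the Perron--Frobenius theorem, its least eigenvalue is simple and has a positive eigenvector. Call $A_w$ \emph{definite} if this eigenvalue is positive, and \emph{critical} if it is zero. The matrix $L$ is block triangular, with diagonal blocks $1-fA_w$. So if all blocks are definite or critical, and one is critical, the largest eigenvalue of $L$ is $1$. In a model without ghosts, the largest eigenvalue of $L$ is $\lambda$.

A \emph{solution} is a symmetric probability measure $\nu$ on types, ghosts included, with $V\nu=\sum_i\nu E_i$. We put $p(\nu)=\E[1/(1+F_0)]$, for the star process started from $\nu$. If $h_w$ is the density of $\nu$ on $\{w\}\times\cS^{d-j}$, the equation reads
\[
A_wh_w(y)=\sum_i\sum_{z\text{ ghost}}h_{wz}(y\text{ with $y_i$ deleted}).
\]
We shall use three consequences.
\begin{itemize}
\item If $h_w=0$, then all $h_{wz}$ vanish.
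\item If $A_w$ is definite, its inverse is positive. So the $h_{wz}$ determine $h_w\geq0$, and $h_w=0$ if they all vanish.
\item If $A_w$ is critical, then all $h_{wz}$ vanish and $h_w$ is a multiple of the Perron vector.
\end{itemize}

Each construction proceeds through finite models called \emph{stages}. A stage has two distinguished solutions $\nu^\I,\nu^\II$, with values $p^\I,p^\II$ of $p$. We shall arrange that $p^\I\ne p^\II$ at the first stage, and prove the following property.
\begin{itemize}
\item[\textbf{R.}] Given a stage, $\alpha\in\{\I,\II\}$ and $\eta>0$, we can add weights of total mass less than $\eta$ to obtain a new stage. The old masses, the old values of $V$, and $p^\I,p^\II$ change by less than $\eta$. Moreover, the process of the new stage satisfies $\E|N_0(n)/n-p^\alpha|<\eta$ for some $n>1/\eta$.
\end{itemize}
Apply \textbf R with alternating $\alpha$ and tolerances $\eta_j$, obtaining times $n_j$. Choose $\eta_1$ small, and let $\eta_j$ decrease so fast that all masses have positive limits and that all changes after the $j$th alter the law of the first $n_j$ steps by at most $\eta_j$ in total variation. In the limiting model, $\E N_0(n_j)/n_j$ has different limits along even and odd $j$. Hence $N_0(n)/n$ does not converge in probability.

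\subsection{Proof of Theorem~\ref{thm:sharp}(a)}

Fix small $\tau,\gamma>0$. There are two \emph{bulk} weights $w_\pm$, initially of mass $1/2$ each, and $\K_0$ has bulk weights. Every other weight $w$ has a kind $\alpha\in\{\I,\II\}$ and a small real parameter $c_w$. There is one ghost $*_\alpha$ of each kind. With $u(w_\pm)=1\pm\tau$, put
\[
V_\I(y)=d-1,\qquad V_\II(y)=d-2+\frac{d-1}{\sum_iu(y_i)}\qquad(y\in\{w_+,w_-\}^{d-1}).
\]
Let $V(w,y)=V_\alpha(y)+c_w$ if $w$ has kind $\alpha$ and $y$ consists of bulk weights. Extend this by symmetry, and let $V=d+\gamma$ on all other types. Blocks with two or more ghosts are definite. A stage is such a model in which $A_\emptyset$ is definite and both blocks $A_{*_\alpha}$ are critical. Let $\nu^\alpha$ be the unique solution that charges no ghost other than $*_\alpha$.

The first stage has $\cS=\{w_+,w_-\}$ and $c_{*_\alpha}=0$. The Perron vectors of the critical blocks are $1$ and $\sum_iu(y_i)$. Both solutions give mass $1/(1+\gamma)$ to ghost-free types, for which $F_0=d/(D+\gamma)$. Conditionally on a ghost, $F_0=1/(D+\gamma)+X_\alpha$, where the law of $X_\alpha$ does not depend on $\gamma$. The variable $X_\I$ is constant and $X_\II$ is not. So the rational functions $z\mapsto\E[1/(z+X_\alpha)]$ differ, and $p^\I\ne p^\II$ for all but finitely many $\gamma$.

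To prove \textbf R, multiply the old masses by $1-\eps$. Add a weight $a$ of kind $\alpha$ and mass $\eps$, with $c_a=c_{*_\alpha}+\vartheta$, where $\vartheta>0$. As $\eps\to0$, the weight $a$ becomes a ghost, and all blocks containing it are definite. By continuity of eigenvalues, $A_\emptyset$ stays definite, and changes of size $o(1)$ in $c_{*_\I},c_{*_\II}$ restore criticality. Limits of the two new solutions cannot charge $a$, so they are the old solutions.

Now let $\vartheta\to0$, with $\eps$ small enough in terms of $\vartheta$. Then $a$ becomes a copy of $*_\alpha$. The new model has $\lambda\to1$, and its equilibrium tends to $\nu^\alpha$. Theorem~\ref{thm:main}(iv) gives \textbf R.

Finally, place the weights in $[0,1]$ so that those of each kind converge to a separate point, distinct from $w_\pm$. The parameters $c_w$ converge along each kind, so the limiting $f$ is continuous on $\cS^d$. Extend it to $[0,1]^d$ by Tietze's theorem, within the same bounds, and symmetrise. For small $\tau$, $\gamma$ and $\sup_w|c_w|$, the ratio $f_{\max}/f_{\min}$ is arbitrarily close to $D/(D-1)$. \qed

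\subsection{Proof of Theorem~\ref{thm:sharp}(b)}

Here $\nu^\I$ describes condensation on single vertices of high weight, and $\nu^\II$ describes condensation on pairs of them.

\subsubsection*{The stages}

Let $\cS$ be a finite ordered set with least element $0$, and let all weights of $\K_0$ be $0$. Take an increasing function $u>0$ and decreasing functions $q,\theta>0$ on $\cS$, and a constant $c>0$. Adjoin a largest element $*$, which is a ghost, with $u(*)=\infty$ and $q(*)=0$. Writing $x_{(1)}\ge\dots\ge x_{(d)}$ for the ordered coordinates of $x$, put
\begin{equation}\label{eq:V}
V(x)=d-3+(d-2)\,\frac{\mu(u)+q(x_{(2)})}{u(x_{(3)})+\dots+u(x_{(d)})}+\big(c+\theta(x_{(1)})\big)\one_{\{x_{(2)}=0\}}.
\end{equation}
This function is decreasing, and $V+s\ge D-3\ge1$. It has two versions: $\theta(*)=0$ in version I, and $\theta(*)=\vartheta:=\min_\cS\theta$ in version II. They agree on $\cS^d$.

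The blocks $A_{**}$ and $A_{***}$ are critical, with Perron vectors $\sum_iu(y_i)$ and $1$. Blocks with more ghosts are definite. Fix $0<\gamma\le1/10$. A stage is such a model in which $V<d+2\gamma$, the block $A_\emptyset$ is definite, and $A_*$ is critical in version I. Then $A_*$ is definite in version II. So each version has exactly one solution: $\nu^\I$ is carried by types with at most one $*$, and $\nu^\II$ by types with at most two. Each $p^\alpha$ is computed in its own version.

The first stage has $\cS=\{0\}$, $u(0)=1$, $q(0)=c=1/2$ and $\theta(0)=1+\gamma$. On types with $0$, $1$ and $2$ ghosts, one finds the following.
\[
\begin{array}{c|c|c}
&\text{values of }V&\text{total masses, before normalisation}\\\hline
\I&d+\gamma,\quad d-1,\quad d-2&1,\quad\gamma,\quad0\\
\II&d+\gamma,\quad d+\gamma,\quad d-2&1,\quad\gamma,\quad\gamma(1+\gamma)/2
\end{array}
\]
If $f_j$ is the fitness of a type with $j$ ghosts, then such a type gives $F_0=jf_{j-1}+(d-j)f_j$. Hence, with $z=1+d/(D+\gamma)$, as $\gamma\to0$,
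\[
\frac{\gamma}{1-zp^\I}\to1+(D+d)\frac{D-1}{d-1},\qquad
\frac{\gamma}{1-zp^\II}\to2+(D+d)\frac{D-2}{d-2}.
\]
The second limit exceeds the first by $1$ in Model \textbf A. In Model \textbf B, where $d\ge5$, it does so by $1-\frac{2d-1}{(d-1)(d-2)}\ge\frac14$. So $p^\I\ne p^\II$ for small $\gamma$.

\subsubsection*{The refinement}

Let $\eps>0$ be small, $\delta=\eps^{1/10}$ and $0<\vartheta'\le\vartheta$. Multiply the old masses by $1-\eps$. Add weights $a<b$ above $\cS$, with masses $\eps(1-\delta)$ and $\eps\delta$, and set
\[
u(a)=u(b)=\eps^{-1/2},\qquad q(a)=q(b)=(2+\delta)\eps^{1/2},\qquad\theta(a)=\vartheta,\qquad\theta(b)=\vartheta'.
\]
Primes refer to the new model, and $H=\{a,b\}$. The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:stable}
Fix $\vartheta'$ and let $\eps\to0$. There are constants $c'\to c$ for which the new model is eventually a stage, and its values $p^\I,p^\II$ converge to the old ones.
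\end{lem}

\begin{lem}\label{lem:growth}
Suppose that $\eps\to0$, $\vartheta'\to0$ and $c'\to c$. Let $\mathcal D$ be the set of types with at least two coordinates in $H$. For each $\eta\in(0,1)$, with probability tending to $1$, the new process satisfies
\[
\Pi_m(\mathcal D)\le\eps^{1.7}e^{(1+\eta)t_m}\quad\text{and}\quad m\ge\eps^{1.5}e^{(1-\eta)t_m}\qquad\text{for all }m\ge1.
\]
\end{lem}

To prove \textbf R for $\alpha=\II$, take $\vartheta'=\vartheta$ and apply Lemma~\ref{lem:stable}. As $\eps\to0$, both $a$ and $b$ become copies of the ghost of version II. So $\lambda'\to1$, and every limit of the new equilibrium is a solution. After identifying $a$ and $b$ with $*$, this limit is $\nu^\II$. Theorem~\ref{thm:main}(iv) gives \textbf R.

For $\alpha=\I$ we use an intermediate time, at which vertices of weight $b$ have taken over but faces with two new weights are still rare. Let $\vartheta'\to0$ and $\eps\to0$, with $\eps$ so small that the conclusions of Lemma~\ref{lem:stable} persist. In the limit, $a$ and $b$ are ghosts, $A_a$ is definite, and $b$ is a copy of the ghost of version I. The limiting matrix $L$ has largest eigenvalue $1$.

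Put $r=\log(1/\eps)$. Lemma~\ref{lem:growth} remains true if $\eta\to0$ slowly enough. Choose $K\to\infty$ with $K\eta\to0$, and let $n=\lceil e^{Kr}\rceil$. With probability tending to $1$,
\[
t_n\le\frac{\log n+1.5r}{1-\eta}=(1+o(1))\log n,\qquad
\max_{1\le m\le n}\frac{\Pi_m(\mathcal D)}m\le\eps^{0.2}e^{2\eta t_n}=o(1).
\]
Independently of the process, choose $M\in\{1,\dots,n-1\}$ with $\mathbb P(M=m)$ proportional to $1/m$. Then $M\to\infty$ in probability. Since $m/Z_m$ is uniformly bounded,
\[
\E[M/Z_M]=\frac{\E[t_n-t_1]}{\sum_{1\le m<n}1/m}\le1+o(1).
\]
Let $\rho$ be a limit in law of $\Pi_M/M$. By Remark~\ref{rk:vary} and Lemma~\ref{lem:flow}(b), it is almost surely a mixture of eigenmeasures of $L$, and $\rho(f)$ is the average of their eigenvalues. These eigenvalues are at most $1$, while $\E[1/\rho(f)]\le1$. So $\rho(f)=1$ and $\rho L=\rho$ almost surely. Thus $f\rho$ is a solution. It does not charge $\mathcal D$, and $A_a$ is definite, so it is $\nu^\I$ with $b$ in place of $*$. By Remark~\ref{rk:vary}, $\E|N_0(M)/M-p^\I|\to0$. Conditioning on a suitable large value of $M$ gives \textbf R.

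\subsubsection*{The limiting model}

Run the construction of Subsection~\ref{sec:overview}, keeping the changes in $c$ and $\mu(u)$ small and summable. Place the weights along a sequence increasing from $0$ to $1$. Along it, $u\to\infty$ and $q,\theta\to0$. So \eqref{eq:V}, with $*=1$ and $\theta(1)=0$, defines a continuous decreasing function on $\cS^d$. Also $\mu(\{1\})=0$. Extend $f=1/(V+s)$ to $[0,1]^d$ by linear interpolation in each coordinate. The extension is continuous, symmetric and increasing, and $f_{\max}/f_{\min}\le(D+2\gamma)/(D-3)$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:stable}}

Let $H^*=H\cup\{*\}$. Let $\tilde u$ agree with $u$, except that $\tilde u(*)=\eps^{-1/2}$. For $w\in H^*$, put
\[
\Phi_w(x)=\one_{\{x_1=w,\ x_2\in H\}}\sum_{i\ge3}\tilde u(x_i).
\]
If $x_1=w$, $x_2\in H$ and $x$ has at most two coordinates $*$, then $\sum_{i\ge3}\tilde u(x_i)$ is the denominator in \eqref{eq:V}. At such a point,
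\[
\Big(V'-\sum_{i\ge3}E_i'\Big)\Phi_w=(d-2)\,q(x_{(2)}).
\]
Also $E_1'\Phi_w=\mu'(w)\one_{\{x_2\in H\}}\sum_{i\ge3}\tilde u(x_i)$ and $E_2'\Phi_w=\eps\one_{\{x_1=w\}}\sum_{i\ge3}\tilde u(x_i)$. Let $\nu$ be any symmetric probability measure carried by types with at most two coordinates $*$, and write $\nu_2(X,Y)=\nu_2(X\times Y)$. Dividing $\nu\big((V'-\sum_iE'_i)\Phi_w\big)$ by $(d-2)\sqrt\eps$ gives
\begin{equation}\label{eq:id}
\Delta_w:=(2+\delta)\,\nu(x_1=w,\,x_2\in H,\,x_{(2)}\ne*)-\nu_2(w,H^*)-\frac{\mu'(w)}\eps\,\nu_2(H,H^*)+O(\sqrt\eps).
\end{equation}
This holds in both versions and for every $c'$. Below, limits are taken along subsequences as $\eps\to0$, so that $a$ and $b$ become ghosts.

\medskip\noindent\emph{Choice of $c'$.}
Work in version I. For fixed $c'<c$, testing on the old Perron vector shows that $A_*'$ has a negative eigenvalue for small $\eps$. Now fix $c'>c$, and suppose that $A'_*$ fails to be definite along a sequence $\eps\to0$. Its Perron vector defines a symmetric probability measure $\nu$ on types with exactly one $*$, and $\Delta_*\le0$. By \eqref{eq:id}, $(1+\delta)\nu_2(*,H)=O(\sqrt\eps)$. So a limit of $\nu$ does not charge $H$. It yields a non-zero $h\ge0$ on $\cS^{d-1}$ with $(A_*+(c'-c)\one_{\{y=0\}})h\le0$. This is impossible, as the operator is definite. By the intermediate value theorem, $A_*'$ is critical for some $c'=c+o(1)$. With this choice, the limiting blocks $A_a$ and $A_b$ are definite.

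\medskip\noindent\emph{The block $A'_\emptyset$ is definite.}
If not, its Perron vector defines a symmetric probability measure $\nu$ on $(\cS\cup H)^d$ with $V'\nu\le\sum_i\nu E_i'$. Then $\Delta_a+\Delta_b\le0$, so $\delta\,\nu_2(H,H)=O(\sqrt\eps)$ and $\nu_2(H,H)\to0$. The densities of a limit therefore satisfy $A_ah_a\le0$ and $A_bh_b\le0$, so $h_a=h_b=0$. Then $A_\emptyset h_\emptyset\le0$, so $h_\emptyset=0$, a contradiction. The bound $V'<d+2\gamma$ holds for small $\eps$, so the new model is a stage.

\medskip\noindent\emph{The new solution $\nu$ of version I.}
From $\Delta_*=0$ we get $\nu_2(*,H)=O(\sqrt\eps)$. From $\Delta_a+\Delta_b=0$ we get
\[
\delta\,\nu_2(H,H)=2\nu_2(H,*)+O(\sqrt\eps)=O(\sqrt\eps).
\]
So a limit is a solution carried by types with at most one ghost. As $A_a$ and $A_b$ are definite, it does not charge $H$, and it equals the old $\nu^\I$.

\medskip\noindent\emph{The new solution $\nu$ of version II.}
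The identities $\Delta_a+\Delta_b=0$ and $\Delta_*=0$ give, in turn,
\[
2\nu_2(H,*)\le\delta\,\nu_2(H,H)+O(\sqrt\eps)\to0,\qquad
\nu_2(*,*)\le(2+\delta)\nu_2(*,H)+O(\sqrt\eps)\to0.
\]
Then $\Delta_b=0$ reads $2\nu_2(b,H)=\nu_2(b,H)+o(1)$, so $\nu_2(b,H)\to0$. Under a limit of $\nu$, a type containing $b$ or $*$ therefore contains no other ghost. The limiting blocks $A_b$ and $A_*$ are definite, because $\vartheta'>0$. So the limit charges neither $b$ nor $*$. The remaining ghost $a$ is a copy of the old ghost of version II, and the limit is the old $\nu^\II$.

Since $p$ is continuous in $(\nu,V,\mu)$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:growth}}

Let $L'$ be the matrix of the new process on $(\cS\cup H)^d$, and let $L$ be its limit, whose largest eigenvalue is $1$.

For the first bound, let $h=(1+\eta/2-L)^{-1}1$. This function is positive and symmetric, and $Lh\le(1+\eta/2)h$. Let $j(x)$ count the coordinates of $x$ in $H$, and put $\Psi=h\,\eps^{0.9(2-j)^+}$. Substituting a weight from $\cS$ for a coordinate does not increase the second factor. A weight from $H$ has probability $\eps$, and increases that factor by at most $\eps^{-0.9}$. Hence $L'\Psi\le(1+\eta)\Psi$ for small $\eps$. So $e^{-(1+\eta)t_m}\Pi_m(\Psi)$ is a non-negative supermartingale, with initial value $O(\eps^{1.8})$. Since $\Psi=h$ on $\mathcal D$, the maximal inequality gives the first bound.

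For the second bound, let $L_b=f(b,\cdot)(\sum_{i\ge2}E_i+s)$ be the limiting operator on $(\cS\cup H)^{d-1}$. The Perron vector of the critical block $A_b$, extended by zero, satisfies $L_bh_0\ge h_0$. So does $h_1=e^{L_b}h_0$, which is strictly positive. Thus $L_b'h_1\ge(1-\eta)h_1$ for small $\eps$.

Let $v$ be the first vertex of weight $b$. As $\mu'(b)=\eps^{1.1}$, we have $v\le\eps^{-1.2}$ with probability tending to $1$. Moreover $Z_m\ge Dm/(D+2\gamma)\ge0.9m$, so on this event $t_v\le1.4\log(1/\eps)$ for small $\eps$. This settles the times $m\le v$.

For $m\ge v$, let $X_m$ be the sum of $h_1$ over the faces containing $v$, evaluated at the other $d-1$ weights. Put $Y_m=(X_{m+1}-X_m)/X_m$. The conditional mean of $Y_m$ is at least $(1-\eta)/Z_m$. After the star of $v$ has been hit $k$ times, we have $X_m\asymp k+1$. Hence $\sum_mY_m^2\le C$, and $1+Y_m$ is bounded away from zero. The martingale part of $\sum_mY_m$ is thus bounded in $L^2$, and $\log X_m=\sum_{v\le i<m}Y_i+O(1)$. By Doob's inequality, with probability tending to $1$,
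\[
\log X_m\ge(1-\eta)(t_m-t_v)-0.05\log(1/\eps)\qquad\text{for all }m\ge v.
\]
Since $X_m\le Cm$, the second bound follows. \qed

\begin{thebibliography}{99}
\bibitem{BB} G. Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.} 86 (2001).
\bibitem{BR1} G. Bianconi and C. Rahmede. Complex quantum network manifolds in dimension $d>2$ are scale-free. \emph{Sci. Rep.} 5, 13979 (2015).
\bibitem{BR2} G. Bianconi and C. Rahmede. Network geometry with flavor: from complexity to quantum geometry. \emph{Phys. Rev. E} 93, 032315 (2016).
\bibitem{BCDR} C. Borgs, J. Chayes, C. Daskalakis and S. Roch. First to market is not everything: an analysis of preferential attachment with fitness. \emph{Proc. STOC} (2007).
\bibitem{Cov} J. Coville. Singular measure as principal eigenfunction of some nonlocal operators. arXiv:1302.0949.
\bibitem{DO} S. Dereich and M. Ortgiese. Robust analysis of preferential attachment models with fitness. \emph{Combin. Probab. Comput.} 23 (2014).
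\bibitem{FI} N. Fountoulakis and T. Iyer. Condensation phenomena in preferential attachment trees with neighbourhood influence. arXiv:2101.02734.
\bibitem{FIMS} N. Fountoulakis, T. Iyer, C. Mailler and H. Sulzbach. Dynamical models for random simplicial complexes. \emph{Ann. Appl. Probab.} 32 (2022), 2860--2913. Numbering follows arXiv:1910.12715.
\bibitem{Gri} Q. Griette. Singular measure traveling waves in an epidemiological model with continuous phenotypes. arXiv:1710.02240.
\bibitem{Iyer} T. Iyer. Degree distributions in recursive trees with fitnesses. arXiv:2005.02197.
\bibitem{KKV} I. Kolossv\'ary, J. Komj\'athy and L. V\'ag\'o. Degrees and distances in random and evolving Apollonian networks. \emph{Adv. Appl. Probab.} 48 (2016).
\bibitem{KT} A. Kor\'anyi and J. C. Taylor. Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces. \emph{Proc. Amer. Math. Soc.} 94 (1985).
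\bibitem{MV} C. Mailler and D. Villemonais. Stochastic approximation on non-compact measure spaces and application to measure-valued P\'olya processes. \emph{Ann. Appl. Probab.} 30 (2020).
\end{thebibliography}

\end{document}
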